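# Local asymptotics for the discretely observed Cox–Ingersoll–Ross process on the whole parameter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the local limit of the exact likelihood of the diffusion $dX=(a-bX)\,dt+\sqrt{2\sigma X}\,dB$, observed with mesh $\Delta\to0$ up to time $T\to\infty$. All three parameters are unknown, and every $a>0$, $b\in\mathbb R$, $\sigma>0$ is allowed. No rate condition links $\Delta$ and $T$. In the ergodic case with $a<\sigma$, the model is locally asymptotically normal and the optimal rate for $a$ is $\sqrt{T\Delta^{a/\sigma-1}}$, which is faster than $\sqrt T$. At $a=\sigma$ there is a further transition at $T\asymp\log(1/\Delta)$, described by reflected Brownian motion. In the ergodic case we construct one estimator that attains all these rates.

## 1. Introduction

Let
$$dX_t=(a-bX_t)\,dt+\sqrt{2\sigma X_t}\,dB_t,\qquad X_0=x_0>0, \tag{1}$$
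with $\theta=(a,b,\sigma)\in\Theta=(0,\infty)\times\mathbb R\times(0,\infty)$. Write $\alpha=a/\sigma$. The process can reach zero exactly when $\alpha<1$. We observe $X$ at the times $t_k=k\Delta$, $0\le k\le n$, where
$$\Delta=\Delta_n\to0,\qquad T=n\Delta\to\infty. \tag{2}$$
Let $P^n_\theta$ be the law of the sample. As usual, LAN, LAMN and LAQ stand for local asymptotic normality, mixed normality and quadraticity.

**Known results.** Ben Alaya, Kebaier and Tran [3] assume that $\sigma$ is known and that $\alpha>(11+\sqrt{89})/2\approx10.22$. They prove:

- LAN for $(a,b)$ when $b>0$;
- LAQ for $(a,b)$ when $b=0$, provided $n\Delta^3\to0$;
- LAMN for $b$ when $b<0$ and $a$ is known, provided $\Delta^2e^{|b|T}\to0$.

Ning [12] recently extended the first result to $\alpha>1$, still with $\sigma$ known and $b>0$. To our knowledge these are the best results for this experiment. The paper [4] treats the single parameter $b$ in a model with jumps. Cheng, Hufnagel and Masuda [6] construct asymptotically normal estimators of all three parameters for a stationary process with $\alpha>5$.

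Continuous observation is studied in [1, 2, 13]. For a fixed mesh see [14], and the result of Amengual and Puig-Codina reported in [12, Appendix B].

**What is new.**

1. We remove every restriction on $\alpha$, for every sign of $b$. New rates and new limits appear for $\alpha\le1$. For $\alpha<1$ they cannot be transferred from continuous observation as in [12], because $\int ds/X_s$ diverges when $X$ reaches zero.
2. We remove both mesh conditions of [3].
3. We treat $\sigma$ as unknown, and our expansion is uniform in the local parameter.
4. For $b>0$ we construct an estimator that attains the rates for every $\alpha>0$ and is efficient in all the LAN cases.

The proof uses the explicit transition density, Dynkin's method of comparing additive functionals through their expectations [7], Tanaka's estimate for reflection problems [16], and the asymptotic Knight theorem of Pitman and Yor [15]. Local time plays a similar role in the high-frequency problems of [8, 10].

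## 2. Results

Put $\Lambda=\log(1/\Delta)$. When $\alpha=1$ and $b\ge0$, we suppose that the following limit exists in $[0,\infty]$:
$$\lambda=\lim \Lambda/T\quad(b>0),\qquad \lambda=\lim\Lambda/\log T\quad(b=0).$$
This can always be arranged by passing to a subsequence.

The rate for $\sigma$ is $\sqrt n$. The rates $r=r_n$ for $a$ and $d=d_n$ for $b$ are as follows.

| | $r$ for $\alpha>1$ | $r$ for $\alpha=1$ | $r$ for $\alpha<1$ | $d$ |
|---|---|---|---|---|
| $b>0$ | $\sqrt T$ | $\sqrt{T\Lambda}$ if $\lambda=0$; $T$ if $\lambda>0$ | $\sqrt{T\Delta^{\alpha-1}}$ | $\sqrt T$ |
| $b=0$ | $\sqrt{\log T}$ | $\log T$ | $n^{(1-\alpha)/2}$ | $T$ |
| $b<0$ | $1$ | $1$ | $\Delta^{(\alpha-1)/2}$ | $e^{-bT/2}$ |

### Ingredients of the limit

Let $R$ solve (1) with $b=0$ and $R_0=0$. For $b<0$, let $X_*=\lim_{t\to\infty}e^{bt}X_t$, which exists and is positive almost surely. Let $W$ be a Brownian motion and $G_1,G_2,G_3$ standard normal variables, independent of each other and of $(X,R)$.

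For $\alpha<1$, let
$$L_t(X)=\lim_{\varepsilon\downarrow0}\alpha\varepsilon^{-\alpha}\int_0^t1_{\{X_s\le\varepsilon\}}\,ds$$
be the diffusion local time at zero. Set
$$L_*=\frac{(b/\sigma)^\alpha}{\Gamma(\alpha)}\ \ (b>0),\qquad L_*=L_1(R)\ \ (b=0),\qquad L_*=L_\infty(X)\ \ (b<0).$$
With $I_\nu$ and $K_0$ the modified Bessel functions, set
$$\kappa_\alpha=2^{1-\alpha}\int_0^\infty z^\alpha K_0(z)I_{\alpha-1}(z)\big[-\partial_\nu^2\log I_\nu(z)\big]_{\nu=\alpha-1}\,dz .$$
We show in Section 5 that $0<\kappa_\alpha<\infty$.

The *reflected cases* are $\{\alpha=1,\ b=0\}$ and $\{\alpha=1,\ b>0,\ \lambda>0\}$. In these cases let $y=W+U-D$ be the Skorokhod reflection of $W$, in $[-\lambda,0]$ if $b>0$ and in $[-\lambda,\infty)$ if $b=0$. Thus $U$ and $D$ are continuous, nondecreasing and start from $0$, and they increase only at the lower and upper barrier respectively. The term for an infinite barrier is zero. Define
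$$\zeta=\zeta(W)=\inf\{s:\Pi_s>1\},\qquad \Pi_s=D_s/b\ \ (b>0),\qquad \Pi_s=\max_{s'\le s}y_{s'}\ \ (b=0).$$

### The limit

We define a random vector $S\in\mathbb R^3$ and a symmetric matrix $J$. If $b>0$ and $\alpha>1$, then
$$J=\frac1{2\sigma}\begin{pmatrix}b/(a-\sigma)&-1&0\\-1&a/b&0\\0&0&1/\sigma\end{pmatrix},\qquad S\sim N(0,J).$$
In all other cases $J$ is diagonal, with entries given by the next table.

| $j$ | case | $J_{jj}$ | $S_j$ |
|---|---|---|---|
| 1 | $\alpha<1$ | $\sigma^{\alpha-2}\kappa_\alpha L_*$ | $\sqrt{J_{11}}\,G_1$ |
| 1 | $\alpha=1,\ b>0,\ \lambda=0$ | $b/(2\sigma^2)$ | $\sqrt{J_{11}}\,G_1$ |
| 1 | reflected cases | $\zeta/(4\sigma^2)$ | $W_\zeta/(2\sigma)$ |
| 1 | $\alpha>1,\ b=0$ | $1/(2\sigma(a-\sigma))$ | $\sqrt{J_{11}}\,G_1$ |
| 1 | $\alpha\ge1,\ b<0$ | $\int_0^\infty ds/(2\sigma X_s)$ | $\int_0^\infty dB_s/\sqrt{2\sigma X_s}$ |
| 2 | $b>0$ | $a/(2\sigma b)$ | $\sqrt{J_{22}}\,G_2$ |
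| 2 | $b=0$ | $\int_0^1R_s\,ds/(2\sigma)$ | $(a-R_1)/(2\sigma)$ |
| 2 | $b<0$ | $-X_*/(2\sigma b)$ | $\sqrt{J_{22}}\,G_2$ |
| 3 | always | $1/(2\sigma^2)$ | $\sqrt{J_{33}}\,G_3$ |

**Theorem 1.** *Fix $\theta\in\Theta$ and $x_0>0$, and assume (2). Put $\theta_n(h)=(a+h_1/r,\ b+h_2/d,\ \sigma+h_3/\sqrt n)$. The functions $S_n,J_n$ of the sample defined in (13) satisfy the following under $P^n_\theta$.*

*(i) For every compact $\mathcal H\subset\mathbb R^3$ (contained in $\{h_1>-a\}$ when $r=1$),*
$$\sup_{h\in\mathcal H}\Big|\log\frac{dP^n_{\theta_n(h)}}{dP^n_\theta}-h^\top S_n+\tfrac12h^\top J_nh\Big|\to0\quad\text{in probability}.$$

*(ii) $(S_n,J_n)$ converges in law to $(S,J)$.*

*(iii) $E\exp(h^\top S-\frac12h^\top Jh)=1$ for all $h$, subject to two restrictions. If $\alpha=1$, $b\ge0$ and $\lambda=\infty$, we require $h_1\ge0$. If $\alpha\ge1$ and $b<0$, we require $a+h_1\ge\sigma$.*

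The theorem has these consequences.

- For $b>0$, LAN holds for $(a,b,\sigma)$ at every $\alpha\neq1$. At $\alpha=1$ it holds when $\log(1/\Delta)=o(T)$, while for $\lambda>0$ the limiting information is random.
- For $b=0$, LAQ holds at every $\alpha>0$. It is one-sided in $a$ when $\alpha=1$ and $\lambda=\infty$, and Section 7 shows that this restriction is necessary.
- For $b<0$, LAMN holds for $(b,\sigma)$ at every $\alpha>0$. If $\alpha<1$, the limit is mixed normal in all three parameters, with $J_{11}>0$ exactly on the event that $X$ reaches zero. If $\alpha\ge1$, fixed alternatives $a'>a$ are contiguous, so $a$ has no consistent estimator.

Taking $h_3=0$, and also $h_1=0$ when $b<0$, recovers the three theorems of [3] and the LAN theorem of [12].

### An estimator

Put $\rho=e^{-b\Delta}$ and $c=\sigma\int_0^\Delta e^{-bs}ds$. Use the coordinates $\vartheta=(\alpha,\log\rho,\log c)$, and let $\ell_n(\vartheta)$ be the exact log-likelihood.

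1. Regress $X_{t_{k+1}}$ on $(X_{t_k},1)$ by least squares, as in [14]. Call the coefficients $(\tilde\rho,\tilde m)$. Let $\tilde c$ be the residual sum of squares divided by $\sum_{k<n}(2\tilde\rho X_{t_k}+\tilde m)$.
2. Let $\tilde\alpha$ maximize the concave function $\alpha\mapsto\ell_n(\alpha,\log\tilde\rho,\log\tilde c)$.
3. Take one Newton step for $\ell_n$ from $(\tilde\alpha,\log\tilde\rho,\log\tilde c)$, and let $\hat\theta_n$ be the corresponding value of $(a,b,\sigma)$.

If a step is undefined, give $\hat\theta_n$ an arbitrary fixed value.

**Theorem 2.** *In the setting of Theorem 1, for every $b>0$ and $\alpha>0$,*
$$\operatorname{diag}(r,d,\sqrt n)\,(\hat\theta_n-\theta)=J_n^{-1}S_n+o_P(1)\ \Rightarrow\ J^{-1}S.$$
*In the LAN cases, $\hat\theta_n$ is therefore efficient in the sense of Hájek and Le Cam. In particular, for $a<\sigma$,*
$$\sqrt{T\Delta^{\alpha-1}}\,(\hat a_n-a)\Rightarrow N\big(0,\ \sigma^2\Gamma(\alpha)/(b^\alpha\kappa_\alpha)\big).$$

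## 3. Preliminaries

We work in the augmented filtration $(\mathcal F_t)$ of $B$. We write $E_k=E[\,\cdot\mid\mathcal F_{t_k}]$, $\|\cdot\|_{(k)}$ for the corresponding conditional $L^2$ norm, and $\Delta_kV=V_{t_{k+1}}-V_{t_k}$. Unmarked sums run over $0\le k<n$. Limits of random variables are in probability unless stated otherwise. Constants $C$ may depend on $\theta$, $x_0$ and the order of a moment.

We use Lenglart's inequality in its usual forms. A sum of nonnegative adapted terms is $o_P(1)$, or $O_P(1)$, if its compensator is. The same holds for the supremum of a square-integrable martingale and its predictable bracket.

The following facts are standard [1, 5, 13].

- If $b>0$, the ergodic theorem for additive functionals holds. The invariant law $\pi$ is Gamma with shape $\alpha$ and scale $\sigma/b$. Thus $\pi(x)=a/b$, and $\pi(1/x)=b/(a-\sigma)$ for $\alpha>1$.
- If $\alpha\ge1$, then $X$ never vanishes.
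- If $b=0$ and $\alpha>1$, then $X_t\to\infty$ a.s. and $(\log T)^{-1}\int_0^Tds/X_s\to1/(a-\sigma)$.

Put $\rho_t=e^{-bt}$ and $c_t=\sigma\int_0^te^{-bs}ds$. Given $X_0=x\ge0$, the variable $X_t/c_t$ has density $q_\alpha(\rho_tx/c_t,\cdot)$, where
$$q_\alpha(u,v)=v^{\alpha-1}e^{-u-v}F_\alpha(uv),\qquad F_\alpha(z)=\sum_{j\ge0}\frac{z^j}{j!\,\Gamma(\alpha+j)}=z^{(1-\alpha)/2}I_{\alpha-1}(2\sqrt z).$$
This is a Gamma law whose shape is $\alpha$ plus a Poisson$(u)$ variable. Its $j$th cumulant is $(j-1)!\,(\alpha+ju)$. It stochastically dominates a Gamma$(\alpha)$ variable $\Gamma_\alpha$. Hence, for nonincreasing $\varphi\ge0$ and every $x\ge0$,
$$E_x\varphi(X_t)\le E\varphi(c_t\Gamma_\alpha)\le\frac{c_t^{-\alpha}}{\Gamma(\alpha)}\int_0^\infty\varphi(z)z^{\alpha-1}dz. \tag{3}$$

Set
$$\delta=c/\rho=\sigma\Delta(1+O(\Delta)),\qquad u_k=X_{t_k}/\delta,\qquad v_k=X_{t_{k+1}}/c .$$
Given $\mathcal F_{t_k}$, the variable $v_k$ has density $q_\alpha(u_k,\cdot)$. With $\mu_t=1+c_t$, the cumulant formula gives
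$$\|X_t\|_p\le C\mu_t,\qquad\text{and we have}\qquad \mu_T+\int_0^T\mu_t\,dt\le Cd^2. \tag{4}$$
It also gives
$$\|X_s-\rho_sx\|_p\le C\delta\sqrt{1+u}\qquad\text{when }X_0=x=\delta u\text{ and }s\le\Delta. \tag{5}$$

By (3), $P(u_k\le K)\le C(K\delta/c_{t_k})^\alpha$, which tends to zero uniformly over $t_k\ge1$. Therefore
$$n^{-1}\sum\omega(u_k)\to0\quad\text{for every bounded }\omega\text{ with }\omega(u)\to0\text{ as }u\to\infty. \tag{6}$$

Let $N_t=\int_0^t\sqrt{2\sigma X_s}\,dB_s$ and $\xi_k=v_k-u_k-\alpha$. Then $c\,\xi_k=\int_{t_k}^{t_{k+1}}e^{-b(t_{k+1}-s)}dN_s$, so
$$\|\Delta_kN\|_{(k)}\le C\delta\sqrt{1+u_k},\qquad\|\xi_k-\Delta_kN/\delta\|_{(k)}\le C\Delta\sqrt{1+u_k}. \tag{7}$$

When $b=0$, the process $X^n_t=X_{Tt}/T$ solves (1) from $x_0/T$, driven by $B^n_t=B_{Tt}/\sqrt T$. Let $R^n$ be the strong solution from $0$ driven by $B^n$. By the comparison theorem, $X^n-R^n$ is a nonnegative martingale with mean $x_0/T$. Thus
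$$\sup_{t\le1}|X^n_t-R^n_t|\to0. \tag{8}$$

## 4. Expansion of the likelihood

Shift $\vartheta$ by $\tau=(\eta,\beta,\gamma)$, keeping the definitions of $u_k$ and $v_k$ fixed. The conditional log-density of $v_k$ becomes $\ell(\tau;u_k,v_k)$, where
$$\ell(\tau;u,v)=\log\big[e^{-\gamma}q_{\alpha+\eta}(ue^{\beta-\gamma},ve^{-\gamma})\big].$$
Let $s=(s_1,s_2,s_3)^\top=\nabla_\tau\ell(0;u,v)$ and $i(u)=E[ss^\top]$, where $v\sim q_\alpha(u,\cdot)$.

For fixed $u$ and small $\tau$, the density and its first two $\tau$-derivatives are dominated by $Cv^{\alpha/2-1}e^{-v/2}$. Hence $Es=0$ and $E\nabla^2\ell(0)=-i(u)$.

Put
$$Z=\sqrt2(\sqrt v-\sqrt u),\qquad \xi=v-u-\alpha=\sqrt{2u}\,Z+\tfrac12Z^2-\alpha,$$
and define the weights $w=(w_1,w_2,w_3)=\big((1+u)^{-1/2},(1+u)^{1/2},1\big)$.

**Lemma 3.** *Every moment of $Z$ is bounded uniformly in $u>0$. For every $p\ge1$,*
$$\Big\|s_1-\frac{\xi}{2(1+u)}\Big\|_p\le\frac C{1+u},\qquad\Big\|s_2-\frac\xi2\Big\|_p\le C,\qquad\Big\|s_3-\frac{Z^2-1}2\Big\|_p\le\frac C{1+u}. \tag{9}$$
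*Consequently $\|s_j\|_p\le Cw_j$, and as $u\to\infty$,*
$$\Big(\frac{i_{jl}(u)}{w_jw_l}\Big)_{j,l}\to\frac12\begin{pmatrix}1&1&0\\1&1&0\\0&0&1\end{pmatrix}. \tag{10}$$
*Suppose that $\alpha+\eta$ stays in a compact subset of $(0,\infty)$, that $|\beta|w_2\le1$ and that $|\gamma|\le1$. Then for every multi-index $m$ of order $2$ or $3$,*
$$|\partial^m_\tau\ell(\tau;u,v)|\le C\,w^m(1+Z^2)^2. \tag{11}$$

*Proof.* The cumulants give $\|v-u\|_p\le C\sqrt{1+u}$, and $\xi/\sqrt{2u}\Rightarrow N(0,1)$ as $u\to\infty$. For $u\ge1$ we use $|Z|\le\sqrt2\,|v-u|/\sqrt u$. It follows that $Z$ has uniformly bounded moments, and that $Z\Rightarrow N(0,1)$ as $u\to\infty$.

Let $\Psi(\alpha,t)=\log F_\alpha(e^t)$, and define $H$ by
$$\Psi(\alpha,t)=2e^{t/2}-(\tfrac\alpha2-\tfrac14)t-\tfrac12\log(4\pi)+H(\alpha,t).$$
Hankel's expansion [11, §10.40] states that
$$I_\nu(z)=\frac{e^z}{\sqrt{2\pi z}}\Big(1-\frac{4\nu^2-1}{8z}+O(|z|^{-2})\Big),\qquad|z|\to\infty,\quad|\arg z|\le\pi/4.$$
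It is uniform for $\nu$ in compact subsets of $\mathbb C$, as Laplace's method in the integral [11, 10.32.4] shows. So the function $H+\frac1{16}(4(\alpha-1)^2-1)e^{-t/2}$ is holomorphic and $O(|e^{-t}|)$ for bounded complex $\alpha$, large $\operatorname{Re}t$ and $|\operatorname{Im}t|<\pi/2$. By Cauchy's estimates, its derivatives at real points are also $O(e^{-t})$.

On any half-line $t\le t_*$, all derivatives of $\Psi$ are bounded, because $F_\alpha(z)$ is smooth and positive for $z\ge0$. Combining the two ranges, locally uniformly in $\alpha>0$ and for all real $t$,
$$|\partial H|\le\frac C{1+e^{t/2}},\qquad|\partial_\alpha^3H|\le\frac C{(1+e^{t/2})^2},\qquad|\partial_\alpha\Psi|\le C(1+t^+). \tag{12}$$
Here $\partial$ is $\partial_t$ or any derivative of order $2$ or $3$. The first bound also holds for $\partial_\alpha H$ when $t\ge-2$.

Up to terms that do not involve $\tau$,
$$\ell=-e^{-\gamma}(e^{\beta/2}\sqrt u-\sqrt v)^2-\frac\gamma2+\frac\beta4+\frac{\alpha+\eta}2\Big(\log\frac vu-\beta\Big)+H\big(\alpha+\eta,\log(uv)+\beta-2\gamma\big).$$
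Either $v\ge u/4$ or $Z^2\ge u/2$. In both cases $(1+\sqrt{uv})^{-1}\le C(1+Z^2)/(1+u)$. With (12), this proves (11) for the $H$ term.

For the first term, use $|e^{\beta/2}\sqrt u-\sqrt v|\le C+|Z|$, and note that each $\beta$-derivative costs at most a factor $w_2$. The only other contribution is the constant $-\frac12$ for $m=(1,1,0)$, and there $w^m=1$. This proves (11).

The same formula gives
$$s_1=\tfrac12\log\frac vu+\partial_\alpha H=\log v+\partial_\alpha\Psi,$$
$$s_2=\sqrt{u/2}\,Z-\tfrac\alpha2+\tfrac14+\partial_tH,\qquad s_3=\tfrac12(Z^2-1)-2\partial_tH.$$
The last two bounds in (9) follow.

Stochastic domination gives $\|\log v\|_p\le C\log(2+u)$, and hence $\|s_1\|_p\le C\log(2+u)$. This proves the first bound for $u\le1$. For $u\ge1$, the event $\{v<u/4\}$ has probability $O(u^{-j})$ for every $j$, so it is negligible by Hölder's inequality. Off this event,
$$s_1=\log(1+Z/\sqrt{2u})+O(1/u)=Z/\sqrt{2u}+O\big((1+Z^2)/u\big).$$
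This completes (9). Finally, (10) follows from (9) and the convergence of the moments of $Z$. ∎

Define
$$A_n=\operatorname{diag}\Big(\frac1{\sigma r},-\frac\Delta d,\frac1{\sigma\sqrt n}\Big),\qquad S_n=A_n\sum s(u_k,v_k),\qquad J_n=A_n\sum i(u_k)\,A_n. \tag{13}$$
Also put $e_k=|A_nw(u_k)|$ and $\Xi_n(h)=\sum\ell(A_nh;u_k,v_k)$. Sections 5 and 6 will show, without using the next proposition, that
$$Q_n:=r^{-2}\sum(1+u_k)^{-1}=O_P(1). \tag{14}$$

**Proposition 4.** *Assume (14). Then*
$$\sum e_k^2=O_P(1),\qquad\max_ke_k\to0, \tag{15}$$
*and $(S_n,J_n)$ is tight. For $\mathcal H$ as in Theorem 1,*
$$\sup_{h\in\mathcal H}|\nabla^2\Xi_n(h)+J_n|\to0. \tag{16}$$
*Moreover, Theorem 1(i) holds.*

*Proof.* We have
$$e_k^2\le C\Big(\frac1{r^2(1+u_k)}+\frac{\Delta(X_{t_k}+\Delta)}{d^2}+\frac1n\Big).$$
By (4), the middle terms have bounded expected sum, and the expected sum of their squares is $O(\Delta)$. The first terms sum to $Q_n$, and their maximum tends to zero when $r\to\infty$. When $r=1$ it tends to zero because $\inf_{t\ge0}X_t>0$ a.s. This proves (15), and tightness follows from $\|s_j\|_2\le Cw_j$.

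The matrix $\nabla^2\Xi_n(0)+J_n$ is a sum of martingale differences. By (11), their conditional variances are at most $Ce_k^4$, so the sum tends to zero.

We may enlarge $\mathcal H$ to be convex and contain $0$. With probability tending to one, (11) bounds the third derivatives of $\Xi_n$ on $\mathcal H$ by $C\sum e_k^3(1+Z_k^2)^2$, where $Z_k=Z(u_k,v_k)$. The compensator of this sum is at most $C\sum e_k^3\to0$. This proves (16). Hence, uniformly on $\mathcal H$,
$$\Xi_n(h)-\Xi_n(0)=h^\top S_n-\tfrac12h^\top J_nh+o_P(1).$$

It remains to change coordinates. In every case $r=o(\sqrt n)$ and $\Delta/d=o(n^{-1/2})$. Also $|\partial_b\log c|\le\Delta$. Thus $\theta_n(h)$ corresponds to $\tau=A_n(h+o(1))$, uniformly on $\mathcal H$. This gives (i). ∎

## 5. The information for $a$ when $\alpha<1$

For measurable $f$ with $0\le f(u)\le C/(1+u)$, put $\bar f=\int_0^\infty f(u)u^{\alpha-1}du$, which is finite. By Lemma 3 this applies to $f=i_{11}$, with $i_{11}(0):=0$.

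We have $i_{11}(u)>0$ for $u>0$, because $s_1$ is not constant. Also $i_{11}(u)=-E\,\partial^2_\alpha\Psi(\alpha,\log uv)$. Substitute $z=2\sqrt{uv}$ and use $\int_0^\infty e^{-u-z^2/(4u)}du/u=2K_0(z)$. Fubini's theorem, justified by (11), gives
$$\int_0^\infty i_{11}(u)u^{\alpha-1}du=\kappa_\alpha\in(0,\infty).$$

The transition density of $X$ is $z^{\alpha-1}g_t(x,z)$, where
$$g_t(x,z)=c_t^{-\alpha}e^{-(\rho_tx+z)/c_t}F_\alpha(\rho_txz/c_t^2).$$
The local time is a continuous additive functional with $E_xL_t=\int_0^tg_s(x,0)\,ds$; see [5, Ch. II].

**Lemma 5.** *As $\Delta\to0$,*
$$\sup_{x\ge0}\ \max_{m\le1/\Delta}E_x\Big(\Delta\delta^{-\alpha}\sum_{k<m}f(u_k)-\bar fL_{t_m}\Big)^2\to0 .$$

*Proof.* Put $f_k=\Delta\delta^{-\alpha}f(u_k)$ and $l_k=\bar f\,\Delta_kL$. We first show that
$$\epsilon_\Delta:=\sup_{x\ge0}\max_{m\le1/\Delta}\Big|E_x\sum_{k<m}(f_k-l_k)\Big|\to0 .$$

We have $f_k\le C\Delta^{1-\alpha}$, and $g_s(x,0)\le Cs^{-\alpha}$ for $s\le1$. For $k\ge1$,
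$$E_xf_k=\Delta\int_0^\infty f(u)u^{\alpha-1}g_{t_k}(x,\delta u)\,du .$$
Apply (3) to $\varphi(z)=1/(K+z/\delta)$ with $K\ge1$. It shows that $E_xf_k\le C\Delta t_k^{-\alpha}$, and that the range $u>K$ contributes at most $C\Delta t_k^{-\alpha}K^{\alpha-1}$. So discarding the times $t_k<\varepsilon$ and the range $u>K$ costs $O((\varepsilon+\Delta)^{1-\alpha}+K^{\alpha-1})$.

On $\{\varepsilon\le s\le1,\ x\ge0,\ 0\le z\le1\}$, the function $g_s(x,z)$ is continuous and vanishes uniformly as $x\to\infty$. It is therefore uniformly continuous, and the remaining Riemann sums converge uniformly in $x$ and $m$. Thus $\epsilon_\Delta\to0$.

Now expand the square, and apply the Markov property at $t_{k+1}$ to the cross terms:
$$E_x\Big(\sum_{k<m}(f_k-l_k)\Big)^2\le\sum_{k<m}E_x(f_k^2+l_k^2)+2\epsilon_\Delta\sum_{k<m}E_x(f_k+l_k).$$
The last sum is bounded. The identity $(\Delta_kL)^2=2\int_{t_k}^{t_{k+1}}(L_{t_{k+1}}-L_s)\,dL_s$ and the Markov property give $E_xl_k^2\le C\Delta^{1-\alpha}E_xl_k$. So the right side is $O(\Delta^{1-\alpha}+\epsilon_\Delta)$. ∎

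**Proposition 6.** *For $\alpha<1$ we have $r^{-2}\sum f(u_k)=\sigma^\alpha\bar fL_*+o_P(1)$, where $L_*$ is read as $L_1(R^n)$ when $b=0$. In particular (14) holds, and*
$$J_{n,11}=\sigma^{\alpha-2}\kappa_\alpha L_*+o_P(1).$$

*Proof.* Suppose $b>0$. Apply Lemma 5 on $O(T)$ consecutive blocks, each of at most $1/\Delta$ steps. This gives
$$E\Big|\Delta\delta^{-\alpha}\sum f(u_k)-\bar fL_T\Big|=o(T).$$
By the ergodic theorem, $L_T/T\to E_\pi L_1=(b/\sigma)^\alpha/\Gamma(\alpha)$.

Suppose $b<0$. The same argument shows that $\Delta\delta^{-\alpha}\sum_{t_k<t}f(u_k)\to\bar fL_t$ for fixed $t\ge2$. The remaining terms, by (3), and $L_\infty-L_t$ have expectations at most $C\int_{t-1}^\infty c_s^{-\alpha}ds$. This tends to zero as $t\to\infty$.

Suppose $b=0$. Then $u_k=X^n_{k/n}/(\sigma/n)$. Lemma 5 for $X^n$, with mesh $1/n$, gives
$$n^{\alpha-1}\sum f(u_k)=\sigma^\alpha\bar fL_1(X^n)+o_P(1).$$
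Apply Lemma 5 once more, with $f(u)=1/(1+u)$ and a small fixed mesh. It approximates $L_1$ in $L^2$, uniformly in the starting point, by a Lipschitz function of finitely many values of the path. So (8) implies $L_1(X^n)-L_1(R^n)\to0$. ∎

## 6. The information for $a$ when $\alpha\ge1$

We compare the score with the martingale
$$M_t=\int_0^t\frac{dN_s}{X_s+\delta},\qquad\text{and we put}\qquad\chi_t=\frac{\langle M\rangle_t}{r^2}=\frac{2\sigma}{r^2}\int_0^t\frac{X_s\,ds}{(X_s+\delta)^2}.$$

**Proposition 7.** *Let $\alpha\ge1$.*

*(a) Outside the reflected cases, $\chi_T\to4\sigma^2J_{11}$. If $b<0$, then also $M_T\to2\sigma S_1$.*

*(b) In the reflected cases, let $W^n$ be any Brownian motion such that $M_t/r=W^n_{\chi_t}$ for $t\le T$. Then $\chi_T-\zeta(W^n)\to0$.*

*Proof of (a).* Suppose $b>0$ and $\alpha>1$. The function $x/(x+\delta)^2$ increases to $1/x$ as $\delta\downarrow0$. Bound it above by $1/x$ and below by its value at a small fixed $\delta$, and apply the ergodic theorem.

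Suppose $b<0$, or $b=0$ and $\alpha>1$. Then $\inf_tX_t>0$ a.s., so $\langle M\rangle_T=(1+o(1))\,2\sigma\int_0^Tds/X_s$. This gives the limit of $\chi_T$. When $b<0$, the bracket of $M-\int dN/X$ also tends to zero, which gives the limit of $M_T$.

When $a=\sigma$, Itô's formula reads
$$d\log(X_t+\delta)=dM_t+\frac{\sigma\delta}{(X_t+\delta)^2}\,dt-\frac{bX_t}{X_t+\delta}\,dt. \tag{17}$$
It remains to treat $\alpha=1$, $b>0$ and $\Lambda=o(T)$. With $Y=\log(1+X/\delta)$, formula (17) gives
$$\langle M\rangle_T=Y_T^2-Y_0^2-2\int_0^TY\,dM-2\sigma\int_0^T\frac{Y\delta}{(X+\delta)^2}\,dt+2b\int_0^T\frac{YX}{X+\delta}\,dt .$$
The boundary terms and the integrals over $[0,1]$ are $O_P(\Lambda^2)$. Uniformly in $t\ge1$, (3) and (4) yield
$$E\frac{Y_t^2}{X_t+\delta}\le C\Lambda^3,\qquad E\frac{Y_t\delta}{(X_t+\delta)^2}\le\frac C\delta E(1+X_t/\delta)^{-3/2}\le C,\qquad E\Big|\frac{Y_tX_t}{X_t+\delta}-\Lambda\Big|\le C.$$
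For the first bound, split at $X_t=1$. For the last, use $E|\log(X_t+\delta)|\le C$ and $Y\delta/(X+\delta)\le1$. Therefore
$$\langle M\rangle_T=2bT\Lambda+O_P\big(\Lambda^2+T+\sqrt{T\Lambda^3}\big),$$
and $\chi_T\to2b$.

*Proof of (b).* Here $r\to\infty$ and $\Lambda/r\to\lambda$. By (17),
$$y^n_t:=\frac1r\log\frac{X_t+\delta}{x_0+\delta}=W^n_{\chi_t}+U^n_t-D^n_t,$$
where
$$U^n_t=\frac\sigma r\int_0^t\frac{\delta\,ds}{(X_s+\delta)^2},\qquad D^n_t=\frac br\int_0^t\frac{X_s\,ds}{X_s+\delta}.$$
Fix $K$ and put $T'=T\wedge\inf\{t:\chi_t\ge K\}$. Four observations show that $y^n$ approximately solves the reflection problem on $[0,T']$.

1. If $\lambda<\infty$, then $y^n\ge-\lambda-o(1)$. If $b>0$, then $\max_{t\le T}y^n_t\to0$, because $E\max_{t\le T}X_t\le CT$. If $b=0$, then $\max_{t\le T}y^n_t\to1$ by (8).
2. We have $D^n_T\le b$. With observation 1, this shows that $U^n_{T'}$ and $\max_{t\le T'}|y_t^n|$ are tight.
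3. Fix $z>-\lambda$. For some $\varepsilon>0$ and all large $n$, we have $\delta/X_t\le e^{-\varepsilon r}$ whenever $y^n_t>z$. Since $dU^n=(r\delta/2X)\,d\chi$,
$$\int_0^{T'}1_{\{y^n>z\}}\,dU^n\le Kre^{-\varepsilon r}\to0 .$$
If $\lambda=\infty$, this and observation 2 give $U^n_{T'}\to0$.
4. If $b>0$, then (3) gives $D^n_T\to b$, and $\int_0^T1_{\{y^n<z\}}\,dD^n\to0$ for every $z<0$.

Let $(y,U,D)$ be the exact reflection of $W^n$, and let $\Pi$ be the associated process of Section 2. A bar denotes composition with $\chi$.

The difference $y^n-\bar y$ has finite variation. When both barriers are finite, Tanaka's argument gives, for $t\le T'$,
$$\begin{aligned}\tfrac12(y^n_t-\bar y_t)^2&=\int_0^t(y^n-\bar y)\,(dU^n-d\bar U-dD^n+d\bar D)\\&\le\int_0^{T'}\Big[(y^n+\lambda)^+dU^n+(-\lambda-y^n)^+d\bar U+(-y^n)^+dD^n+(y^n)^+d\bar D\Big].\end{aligned}$$
Each term tends to zero by observations 1–4. If $b=0$, the $D$ terms are absent. If $\lambda=\infty$, then $\bar U=0$ and $\int(y^n-\bar y)\,dU^n\to0$ directly. So in all cases
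$$\max_{t\le T'}|y^n_t-\bar y_t|\to0. \tag{18}$$

For $b>0$ we also have $D^n_{T'}-\bar D_{T'}\to0$. If $\lambda=\infty$, this is immediate from (18). If $\lambda<\infty$, split $[0,K]$ into a tight number of intervals on which $y$ oscillates by less than $\lambda/4$. On each corresponding interval of original time, one of two things holds throughout.

- If $\bar y\le-\lambda/4$, the increments of $D^n$ and $\bar D$ are negligible, by observation 4 and (18).
- If $\bar y\ge-3\lambda/4$, the increments of $U^n$ and $\bar U$ are negligible, by observation 3 and (18). Then (18) shows that the increment of $D^n-\bar D$ is negligible too.

These bounds are uniform over the intervals, and summing them proves the claim.

For both $b>0$ and $b=0$ we have now shown that $\Pi_{\chi_{T'}}\le1+o_P(1)$, and that $\Pi_{\chi_T}=1+o_P(1)$ on $\{T'=T\}$. It follows that $\limsup_nP(T'<T)\le P(\Pi_K\le2)$, which tends to zero as $K\to\infty$. Hence $\Pi_{\chi_T}\to1$.

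The law of $\Pi$ does not depend on $n$. By the strong Markov property, $\Pi$ almost surely takes the value $1$ only at time $\zeta$. Therefore $\chi_T-\zeta(W^n)\to0$. ∎

**Proposition 8.** *For $\alpha\ge1$, the bound (14) holds and*
$$r^{-2}\sum\big\|s_1(u_k,v_k)-\tfrac12\Delta_kM\big\|_{(k)}^2\to0. \tag{19}$$

*Proof.* Condition on $X_{t_k}=x=\delta u$, and let $t\in[t_k,t_{k+1}]$. By (5), the event $\{X_t<x/4\}$ has probability $O((1+u)^{-j})$ for every $j$. Hence $\|(X_t+\delta)^{-1}\|_2\le C/(x+\delta)$. Also $\|X_t-x\|_4\le C(\delta\sqrt{1+u}+\Delta x)$. The Itô isometry and the Cauchy–Schwarz inequality give
$$\Big\|\Delta_kM-\frac{\Delta_kN}{x+\delta}\Big\|_{(k)}^2\le\frac{2\sigma}{(x+\delta)^2}\int_{t_k}^{t_{k+1}}E_k\frac{(X_t-x)^2}{X_t+\delta}\,dt\le\frac C{(1+u)^2}+\frac{C\Delta^2}{1+u}.$$
Together with (7) and (9), this yields
$$\big\|s_1(u_k,v_k)-\tfrac12\Delta_kM\big\|_{(k)}^2\le\frac C{(1+u_k)^2}+\frac{C\Delta^2}{1+u_k}. \tag{20}$$

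Next we show that, for each $K$,
$$\#\{k<n:u_k\le K\}=o_P(r^2). \tag{21}$$
If $b<0$, the set is eventually empty. If $b\ge0$, it eventually contains no $k$ with $t_k\le1$, since $\min_{[0,1]}X>0$. By (3), the expected number of other indices is at most $C_K\Delta^{\alpha-1}\int_{1/2}^Tc_t^{-\alpha}dt$. This is $O(\Delta^{\alpha-1}T)$ for $b>0$ and $O(\Delta^{\alpha-1}\log T)$ for $b=0$. In each case it is $o(r^2)$.

By Proposition 7, $\chi_T$ is tight. Also $\Delta_k\chi\le C$. Stopping at the first grid time where $\chi$ exceeds a large level shows that $\sum E_k\Delta_k\chi$ is tight.

By (10) and (20), there is a $K$ such that $E_k\Delta_k\langle M\rangle\ge1/(1+u_k)$ whenever $u_k>K$ and $n$ is large. With (21), this proves (14).

Finally, for every $K$ we have $r^{-2}\sum(1+u_k)^{-2}\le o_P(1)+Q_n/K$. So (20) implies (19). ∎

## 7. Proof of Theorem 1

Part (i) follows from Propositions 4, 6 and 8. Steps 1–5 prove (ii), and Step 6 proves (iii).

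**Step 1: continuous martingales.** Put $S^{(j)}_t=E[S_{n,j}\mid\mathcal F_t]$. These martingales are continuous, because the filtration is Brownian.

Let $V,V'$ be continuous martingales with $\sum E_k[(\Delta_kV)^4+(\Delta_kV')^4]\to0$. The Burkholder–Davis–Gundy inequality gives $\sum E_k(\Delta_k\langle V\rangle+\Delta_k\langle V'\rangle)^2\to0$. Lenglart's inequality then gives
$$\sup_{t\le T}\Big|\langle V,V'\rangle_t-\sum_{t_{k+1}\le t}E_k[\Delta_kV\,\Delta_kV']\Big|\to0. \tag{22}$$
Since $E_k(\Delta_kS^{(j)})^4\le Ce_k^4$, this applies to the $S^{(j)}$. In particular $\langle S^{(j)},S^{(l)}\rangle_T=J_{n,jl}+o_P(1)$.

**Step 2: diagonal terms.** By (6) and (10), $J_{n,33}\to1/(2\sigma^2)$.

By (7) and (9),
$$\sum\Big\|\Delta_kS^{(2)}+\frac{\Delta_kN}{2\sigma d}\Big\|^2_{(k)}\le\frac{CT\Delta}{d^2}+C\Delta^2\sum e_k^2\to0 .$$
Hence
$$S_{n,2}=-\frac{N_T}{2\sigma d}+o_P(1),\qquad J_{n,22}=\frac1{2\sigma d^2}\int_0^TX_s\,ds+o_P(1).$$
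For $b\ne0$ it follows that $J_{n,22}\to J_{22}$. For $b=0$ we have $N_T=X_T-x_0-aT$. By (8), the pair $(S_{n,2},J_{n,22})$ then differs by $o_P(1)$ from $(S_2,J_{22})$ evaluated at $R^n$.

For $\alpha<1$, Proposition 6 gives $J_{n,11}$. For $\alpha\ge1$, (19) gives
$$\Big\langle S^{(1)}-\frac M{2\sigma r}\Big\rangle_T\to0,\qquad S_{n,1}=\frac{M_T}{2\sigma r}+o_P(1),\qquad J_{n,11}=\frac{\chi_T}{4\sigma^2}+o_P(1), \tag{23}$$
and Proposition 7 applies.

**Step 3: cross terms.** Call two sequences of martingales *asymptotically orthogonal* if $\sup_t|\langle V,V'\rangle_t|\to0$.

For $j=1,2$, (10) gives $|i_{j3}(u)|\le w_j\,\omega(u)$ with $\omega$ as in (6). Therefore
$$\sum\big|E_k[\Delta_kS^{(j)}\Delta_kS^{(3)}]\big|\le C\Big(\sum e_k^2\Big)^{1/2}\Big(\frac1n\sum\omega(u_k)^2\Big)^{1/2}\to0 .$$
Since $i_{12}$ is bounded, the corresponding sum for the pair $(1,2)$ is $O(T/(rd))$. This tends to zero unless $b>0$ and $\alpha>1$.

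If $b>0$ and $\alpha>1$, then (6) and (10) give $J_{n,12}\to-1/(2\sigma)$. So $J_n\to J$, and the martingale central limit theorem proves (ii).

We exclude that case from now on. By (22), the three martingales $S^{(j)}$ are then pairwise asymptotically orthogonal.

**Step 4: orthogonality to the driving noise.** For $b\le0$, define
$$V^0_t=B_{t\wedge T}/\sqrt T\quad(b=0),\qquad V^0_t=\int_0^te^{-s/2}\,dB_s\quad(b<0).$$
This martingale satisfies the hypothesis of (22).

*The martingale $S^{(1)}$, when $r\to\infty$.* Take $p=1/2$ if $\alpha\ge1$, and $p\in(\alpha/2,\min(\alpha,1/2))$ if $\alpha<1$. By (3), $E(1+u_k)^{-1/2}\le Eu_k^{-p}\le C(\delta/c_{t_k})^p$ for $k\ge1$. The expectation of $\sum|E_k[\Delta_kS^{(1)}\Delta_kV^0]|$ is therefore at most
$$\frac{Cn^{1-p}}{r\sqrt n}\quad(b=0),\qquad C\Delta^{p-\alpha/2}\quad(b<0,\ \alpha<1).$$
Both bounds tend to zero. So $S^{(1)}$ is asymptotically orthogonal to $V^0$.

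*The martingale $S^{(3)}$, when $b=0$.* The moment bound on $Z$ gives $E_k(\sqrt{X_t}-\sqrt{X_{t_k}})^2\le C\Delta$ for $t\in[t_k,t_{k+1}]$. Since $\xi_k=\Delta_kN/(\sigma\Delta)$, it follows that
$$\|\xi_k-\sqrt{2u_k/\Delta}\,\Delta_kB\|_{(k)}\le C,\qquad\text{hence}\qquad\|Z_k-\Delta_kB/\sqrt\Delta\|_{(k)}\le Cu_k^{-1/2}.$$
Now $E[(Z^2-1)Z]\to0$ as $u\to\infty$. By (9), $|E_k[s_3\,\Delta_kB]|\le\sqrt\Delta\,\omega(u_k)$ with $\omega$ as in (6). So $S^{(3)}$ is asymptotically orthogonal to $V^0$.

*The martingales $S^{(2)}$ and $S^{(3)}$, when $b<0$.* For $j=2,3$ and fixed $t$, we have $E\langle S^{(j)}\rangle_t\to0$. Also $\langle V^0\rangle_\infty-\langle V^0\rangle_t=e^{-t}$. The Kunita–Watanabe inequality on $[0,t]$ and on $[t,\infty)$ shows that both are asymptotically orthogonal to $V^0$.

**Step 5: joint convergence.** We use the asymptotic Knight theorem [15, Theorem XIII.2.3]. It implies that the Dambis–Dubins–Schwarz Brownian motions of finitely many pairwise asymptotically orthogonal continuous martingales converge jointly in law to independent Brownian motions. Martingales with finite total bracket are first prolonged by independent Brownian motions.

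Apply it to the following families:

- $(S^{(1)},S^{(2)},S^{(3)})$ if $b>0$;
- $(V^0,S^{(1)},S^{(3)})$ if $b=0$;
- $(V^0,S^{(1)},S^{(2)},S^{(3)})$ if $b<0$, omitting $S^{(1)}$ when $\alpha\ge1$.

In the reflected cases, replace $S^{(1)}$ by $M_{\cdot\wedge T}/r$, as (23) permits. Call the resulting Brownian motions $W^{n,j}$. On $[0,1]$, $W^{n,0}$ equals $B^n$ if $b=0$, and it determines $B$ if $b<0$.

By Step 2 and Proposition 7, each pair $(S_{n,j},J_{n,jj})$ has, up to $o_P(1)$, one of three forms:

- a fixed measurable functional of $W^{n,0}$;
- $(W^{n,1}_\zeta/(2\sigma),\ \zeta/(4\sigma^2))$ with $\zeta=\zeta(W^{n,1})$;
- $(W^{n,j}_\Phi,\Phi)$, where $\Phi$ is a constant or a fixed measurable functional of $W^{n,0}$.

Each $W^{n,j}$ has exactly the Wiener law. By Lusin's theorem, a fixed measurable functional of one of them agrees with a continuous functional outside an event whose probability is small uniformly in $n$. So joint convergence passes to the three pairs. This proves (ii).

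**Step 6: the mean.** We compute $E\exp(h^\top S-\frac12h^\top Jh)$. The Gaussian and conditionally Gaussian factors integrate to one, and the remaining factors are independent. Girsanov's exponential has mean one when its bracket is a.s. finite under the equation with the modified drift [9, Ch. III–IV].

For $b=0$, the factor with $j=2$ is the exponential that changes the drift of $R$ on $[0,1]$ to $a-h_2R$. The modified equation does not explode, so the mean is one.

For $b<0$ and $\alpha\ge1$, the factor with $j=1$ changes $a$ to $a+h_1$. If $a+h_1\ge\sigma$, then $\int_0^\infty ds/X_s<\infty$ a.s. under the modified equation, so the mean is one.

In the reflected cases, the mean of the factor with $j=1$ is the probability that $\zeta<\infty$ when $W$ has drift $h_1/(2\sigma)$.

- If $\lambda<\infty$, then $\zeta$ has occurred once $W$ has risen by more than $\lambda+b+1$ over some interval. This happens a.s. for every drift.
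- If $\lambda=\infty$, then $\zeta$ is the first passage time of $W$ above a positive level. The probability is one exactly when $h_1\ge0$.

This proves (iii). By Le Cam's first lemma, it also shows that contiguity fails when $\lambda=\infty$ and $h_1<0$. ∎

## 8. Proof of Theorem 2

**The preliminary estimators.** Put $m=\alpha c$. Then $X_{t_{k+1}}=\rho X_{t_k}+m+c\,\xi_k$, with
$$E_k\xi_k=0,\qquad E_k(c\,\xi_k)^2=c\,(2\rho X_{t_k}+m),\qquad E(c\,\xi_k)^4\le C\Delta^2 .$$
The ergodic theorem and (4)–(5) show that the normalized design matrix converges to the second-moment matrix of $(x,1)$ under $\pi$, which is nonsingular. Also $\sum c\,\xi_k(X_{t_k},1)=O_P(\sqrt T)$. Hence
$$(\tilde\rho-\rho,\ \tilde m-m)=O_P(\Delta/\sqrt T).$$

The residual sum of squares equals
$$\sum(c\,\xi_k)^2+O_P(\Delta)=c\sum(2\rho X_{t_k}+m)+O_P(\Delta\sqrt n).$$
The denominator of $\tilde c$ is $\sum(2\rho X_{t_k}+m)+O_P(\sqrt T)$, and this sum has exact order $n$. Thus $\tilde c/c=1+O_P(n^{-1/2})$. In the local coordinates $h=A_n^{-1}\tau$, the components $\tilde h_2$ and $\tilde h_3$ are therefore tight.

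**The maximization in $\alpha$.** It is known that $\nu\mapsto\log I_\nu(z)$ is concave on $(-1,\infty)$. To see this, use the product formula [11, 10.31.3]:
$$I_\nu(z)I_{\nu'}(z)=\sum_{j\ge0}\frac{(\nu+\nu'+j+1)_j\,(z/2)^{\nu+\nu'+2j}}{j!\,\Gamma(\nu+j+1)\,\Gamma(\nu'+j+1)} .$$
The terms are positive. For fixed $\nu+\nu'$, each is largest at $\nu=\nu'$, by the log-convexity of $\Gamma$. So $\Xi_n$ is concave in $h_1$.

By (16), $\nabla\Xi_n(h)=S_n-J_nh+o_P(1)$ locally uniformly. The limit $J$ is a.s. positive definite. Hence, for large $K$ and $n$, with probability close to one, $\partial_1\Xi_n(\cdot,\tilde h_2,\tilde h_3)$ is positive at $-K$ and negative at $K$. By concavity, the maximizer $\tilde h_1$ exists with probability tending to one, and it is tight.

**The Newton step.** A Newton step commutes with affine changes of coordinates. By (16),
$$\hat h=\tilde h+(J_n+o_P(1))^{-1}\big(S_n-J_n\tilde h+o_P(1)\big)=J_n^{-1}S_n+o_P(1).$$
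Finally,
$$\hat b=-\Delta^{-1}\log\hat\rho,\qquad \hat\sigma=\hat c\Big/\int_0^\Delta e^{-\hat bs}\,ds,\qquad \hat a=\hat\alpha\hat\sigma .$$
Since $\Delta/d=o(n^{-1/2})$ and $r=o(\sqrt n)$, we obtain $\operatorname{diag}(r,d,\sqrt n)(\hat\theta_n-\theta)=\hat h+o_P(1)$. Theorem 1(ii) completes the proof. ∎
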